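\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\tr}{\operatorname{tr}}

\title{Orthogonal Arrays Near the Gilbert--Varshamov Bound\\ for Every Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

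\begin{document}
\maketitle

\begin{abstract}
An orthogonal array of strength $t$, with $m$ columns and $n$ symbols, lists the equally likely outcomes of $m$ uniform, $t$-wise independent random variables. The basic problem is to minimize the number of rows. For prime power $n$, the Gilbert--Varshamov argument gives $(emn/t)^t$ rows. For general $n$, Kuperberg, Lovett and Peled (2017) proved that $(cmn/t)^{O(t)}$ rows suffice, and Harvey and Sahami (2024) gave a deterministic construction with $(cmn/t)^{35t}$ rows.

We give a deterministic polynomial-time construction with $(cmn/t)^{t}\ln^2(mn)$ rows, for all parameters. The constant $35$ can therefore be replaced by any number greater than $1$, and no number less than $1$ is possible. Any constant greater than $1$ can also be achieved without repeated rows, which answers a question of Harvey and Sahami. The construction corrects an approximate array to an exact one through a chain of absorbers.
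\end{abstract}

\section{Introduction}

An $[s,m,n,t]$ \emph{orthogonal array} is an $s\times m$ matrix over an alphabet of size $n$ in which any $t$ columns display all $n^t$ possible tuples equally often. The common frequency $\lambda=s/n^t$ is called the \emph{index}. Rows may be repeated, and we assume throughout that $n\ge2$ and $2\le t\le m$. The book \cite{HSS} surveys the subject.

The problem of minimizing $s$ goes back to Rao \cite{Rao}. His inequality, together with $\lambda\ge1$, gives
\begin{equation}\label{eq:lower}
s~\ge~\max\Big\{\,n^t,\ \binom{m}{\lfloor t/2\rfloor}(n-1)^{\lfloor t/2\rfloor}\Big\}.
\end{equation}
Let us say that a construction has \emph{exponent} $\gamma$ if, for some constant $c$, it achieves $s\le(cmn/t)^{\gamma t}$ for all $m,n,t$. Taking $m=2t$ and $n\to\infty$ in \eqref{eq:lower} shows that $\gamma\ge1$.

\paragraph{Previous constructions.}
Linear codes handle the case in which $n$ is a prime power. Bush's polynomial construction \cite{Bush} has index $1$ when $m\le n$, and the greedy Gilbert--Varshamov construction gives $s\le(emn/t)^t$ for every $m$ (see Lemma~\ref{lem:gv}). Arrays over different alphabets can be combined by an entrywise product. This multiplies their indices, so the dependence on $m$ deteriorates with the number of prime factors of $n$.

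Kuperberg, Lovett and Peled \cite{KLP} were the first to obtain a finite exponent for general $n$. Their proof is non-constructive and leaves the exponent unspecified. The work closest to ours is that of Harvey and Sahami \cite{HS}, who used algebraic geometry codes to construct, deterministically and in time $\poly(sm)$, an array with
\[
s~\le~n^{5t}\big(c(n+11+m/t)^5\big)^{6t}.
\]
This has exponent $35$, and we know of no later improvement. Part of the loss comes from Linnik's theorem on primes in arithmetic progressions. However, no estimate for such primes could bring that construction near exponent $1$. Its field has more than $\max\{n,m/t\}^2$ elements, its code has dimension at least $t$, and each codeword produces at least $n^t$ rows.

For fixed $m,t$ and sufficiently large $n$, index $1$ is attainable \cite{Keevash2}, but that result does not cover general parameters. If rows may carry unequal real weights, then Carath\'eodory's theorem gives $\sum_{k\le t}\binom mk(n-1)^k$ rows for every $n$, and these can be found efficiently \cite{KM}. Chowdhury and Thomas \cite{CT} study, for general graphs, when equal weights can meet such a dimension bound.

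\paragraph{Our results.}
We show that every alphabet admits arrays nearly as small as those given by the Gilbert--Varshamov bound.

\begin{theorem}\label{thm:main}
There is a universal constant $c$ with the following property. For all $m,n,t$ and every integer
\[
\lambda~\ge~(cm/t)^t\cdot\min\{\ln(mn),\,m/t\}^2,
\]
an $[s,m,n,t]$ orthogonal array with $s=\lambda n^t$ can be constructed deterministically in time $\poly(sm)$.
\end{theorem}

After adjusting $c$, the smallest of these arrays satisfies
\[
s~\le~(cmn/t)^t\ln^2(mn).
\]
Hence every exponent $\gamma>1$ is achievable, and the infimum of the achievable exponents is exactly $1$. To our knowledge this is new even as an existence statement. The logarithmic factor is absorbed by $c^t$ when $t\ge\ln\ln(mn)$. When $m=O(t)$ the theorem gives $s\le O(n)^t$, which matches \eqref{eq:lower} up to a factor $2^{O(t)}$ for every $n$.

The first open question in \cite{HS} asks whether repeated rows can be eliminated. They can, with no loss in the exponent.

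\begin{theorem}\label{thm:simple}
For every $\eps>0$ there is a constant $c_\eps$ such that, for all $m,n,t$, an $[s,m,n,t]$ orthogonal array with distinct rows and $s\le(c_\eps mn/t)^{(1+\eps)t}$ can be constructed deterministically, in time polynomial in this bound.
\end{theorem}

These theorems do not settle the case of fixed $n,t$ and $m\to\infty$, where \eqref{eq:lower} has order $m^{\lfloor t/2\rfloor}$. In that regime the Reed--Solomon construction of \cite{HS}, used with a prime close to $m$, already gives $O(m^t)$ rows. Proposition~\ref{prop:char} lowers this to $O(m^{t-1})$.

Section~\ref{sec:abstract} develops an abstract method for correcting an approximate array. Section~\ref{sec:chain} instantiates it and proves Theorem~\ref{thm:main}. Section~\ref{sec:simple} proves Theorem~\ref{thm:simple}, and Section~\ref{sec:char} treats fixed $n$ and $t$.

Several ingredients have earlier sources. Reserving a flexible structure in order to remove a later error is the absorbing method \cite{RRS}, which underlies the existence proofs for designs \cite{Keevash,GKLO}. Our switches are versions of the signed cubes used for integral designs and arrays \cite{GJ,Wilson,RS}. Sampling along a chain of comparable quadratic forms is familiar from matrix sparsification \cite{LMP}, and the derandomization follows \cite{KM,AW,WX}. The new part is a short chain of absorbers, each of size close to the number of constraints, that reduces the error of a random array all the way to zero.

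\subsection{Hash Functions}

The rows of an orthogonal array, read as maps $[m]\to[n]$, form a $t$-independent hash family \cite{Stinson}. Theorem~\ref{thm:main} thus yields exactly $t$-independent families, for any domain and codomain, whose members are indexed by
\[
t\log_2(mn/t)+O(t+\log\log(mn))
\]
bits. Our algorithm produces the table of the whole family. Unlike the polynomial hash functions of \cite{HS}, it does not provide a fast way to evaluate a single function without that table.

\section{The abstract construction using absorbers}\label{sec:abstract}

We use the parameters
\[
M=\sum_{k=0}^t\binom mk(2n)^k\le(2emn/t)^t,\qquad \Lambda=3tM,\qquad L=\lceil c_0\ln M\rceil .
\]
Here $c_0$ is a large universal constant. For now we only need $e^L\ge2(M+M^2)$.

\paragraph{The setting.}
We work in the group $G=\Z_{2n}^m$. At the end, every entry is folded by the map
\[
\pi(z)=\min\{z,\,2n-1-z\},\qquad z\in\{0,\dots,2n-1\}.
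\]
This is a two-to-one map onto $\{0,\dots,n-1\}$, and $|\pi(z+1)-\pi(z)|\le1$ for every $z\in\Z_{2n}$. Folding lets us use Fourier analysis on a cycle together with an integrality property of a path.

For $T\subseteq[m]$ and $a\in\{0,\dots,n-2\}^T$, define the \emph{corner function}
\[
\zeta_{T,a}(x)=\prod_{j\in T}\one[\pi(x_j)\le a_j],
\]
whose \emph{degree} is $|T|$. Let $\cP_k$ be the real span of the corner functions of degree at most $k$. Equivalently, $\cP_k$ is spanned by the functions that depend on at most $k$ of the values $\pi(x_j)$. Write $\cP=\cP_t$. The mean $\E f$, the norm $\|f\|$ and inner products of functions refer to the uniform distribution on $G$.

Let $\cH_r$ be the orthogonal complement of $\cP_{r-1}$ in $\cP$. For $\alpha\in G$, let $|\alpha|$ be its number of nonzero coordinates, and let $\chi_\alpha(x)=\omega^{\alpha\cdot x}$, where $\omega$ is a primitive $2n$-th root of unity. If $f\in\cH_r$ and $|T|<r$, then $\E[f\mid x_T]$ lies in $\cP_{r-1}$. It is therefore orthogonal to $f$, which forces it to be zero. Consequently
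\begin{equation}\label{eq:fourier}
f=\sum_{r\le|\alpha|\le t}\hat f(\alpha)\chi_\alpha\qquad\text{for all }f\in\cH_r .
\end{equation}

An \emph{array} is a finite multiset $A$ of elements of $G$, regarded as a nonnegative integer measure. We write $A(f)=\sum_xA(x)f(x)$ and $|A|=A(1)$, and use the same notation for signed measures. If $A(f)=s\,\E f$ for all $f\in\cP$, then folding $A$ gives an $[s,m,n,t]$ orthogonal array.

\paragraph{Derandomization.}
The next two lemmas are standard, and we include proofs of the forms that we need. The first follows Koller and Megiddo \cite{KM}.

\begin{lemma}\label{lem:omega}
In time $\poly(M)$ one can construct a distribution $\Omega$ on $G$, with rational probabilities and at most $M^2$ support points, that is uniform on every set of at most $2t$ coordinates.
\end{lemma}

\begin{proof}
Add the coordinates one at a time. Given a solution for the first $j$ coordinates, append an independent uniform coordinate. The requirements on the new distribution form at most $M^2$ linear equations, with $0/1$ coefficients and right-hand sides $(2n)^{-k}$, $k\le2t$. Replace the distribution by a basic nonnegative solution supported within its current support. This has at most $M^2$ nonzero entries, and their bit length is $\poly(M)$ by Cramer's rule.
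\end{proof}

The second is the matrix Chernoff argument of Ahlswede and Winter \cite{AW}, derandomized as by Wigderson and Xiao \cite{WX}. For matrices, $\|\cdot\|$ is the operator norm. Scalars are treated as $1\times1$ matrices.

\begin{lemma}\label{lem:select}
Let $\xi_1,\dots,\xi_N$ be independent random variables with explicitly listed finite distributions. For each $j$ in a finite set, let $Y_{ij}$ be a real symmetric $d_j\times d_j$ matrix determined by $\xi_i$, and let $\tau_j>0$. Suppose that $2\sum_jd_j\le e^L$ and that, for every $j$,
\[
\|Y_{ij}\|\le\frac{\tau_j}{6L}\ \text{ for all $i$ and all outcomes},
\qquad
\sum_i\|\E Y_{ij}^2\|\le\frac{\tau_j^2}{9L}.
\]
Then one can find, in deterministic polynomial time, outcomes for which $\|\sum_i(Y_{ij}-\E Y_{ij})\|\le\tau_j$ for all $j$.
\end{lemma}

\begin{proof}
Put $X_{ij}=3L(Y_{ij}-\E Y_{ij})/\tau_j$ and $v_{ij}=\|\E X_{ij}^2\|$. Then $\|X_{ij}\|\le1$ and $\sum_iv_{ij}\le L$. Since $e^y\le1+y+y^2$ on $[-1,1]$, we have $\E\exp(\pm X_{ij})\preceq e^{v_{ij}}I$. Define
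\[
\Phi_k=\sum_j\sum_{\sigma=\pm1}\exp\Big(\sum_{i>k}v_{ij}\Big)\,\tr\exp\Big(\sigma\sum_{i\le k}X_{ij}\Big).
\]
Then $\Phi_0\le e^{2L}$, and the Golden--Thompson inequality $\tr e^{X+Y}\le\tr(e^Xe^Y)$ gives $\E_{\xi_k}\Phi_k\le\Phi_{k-1}$. Choose each $\xi_k$ in turn to minimize $\Phi_k$ within an additive $1/N$. Polynomially many bits of precision suffice for this. At the end $\Phi_N\le e^{2L}+1\le e^{3L}$, so $\|\sum_iX_{ij}\|\le3L$ for every $j$.
\end{proof}

\paragraph{Absorbers and switches.}
For $1\le r\le t+1$, an \emph{error of order $r$} is a linear functional on $\cP$ that vanishes on $\cP_{r-1}$ and takes integer values on all corner functions of degree at most $t$.

\begin{definition}
An \emph{absorber of order $r$} consists of an array $A$, a finite set $F\subseteq\cH_r$ of \emph{tests}, and a \emph{repair procedure}. The procedure takes any error $\eta$ of order $r$ with $|\eta(f)|\le1$ for all $f\in F$. It returns an array $A'$ such that $A'(f)=A(f)-\eta(f)$ for all $f\in\cP$.
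\end{definition}

The only error of order $t+1$ is zero. So the empty array, with no tests, is an absorber of order $t+1$.

We must control both the size of an absorber and its distance from uniformity. For $u\in G$, consider the integer-valued kernel $\kappa_u(x)=\sum_{1\le|\alpha|\le t}\chi_\alpha(x-u)$. If $x$ is drawn from any translate of $\Omega$, then orthogonality of characters gives
\begin{equation}\label{eq:kappa}
|\kappa_u(x)|\le M,\qquad \E_x\kappa_u(x)=0,\qquad \E_x\kappa_u(x)^2\le M.
\end{equation}
Likewise, for $f\in\cP$ and $x\in G$,
\begin{equation}\label{eq:reproduce}
\E_{u\sim\Omega}\,\kappa_u(x)f(u)=f(x)-\E f.
\end{equation}
Let $\cost(A)$ be the maximum of $|A|$ and of the numbers $|A(\kappa_u)|$ with $u$ in the support of $\Omega$. Cost is subadditive.

A \emph{switch of order $r$} is specified by $x\in G$ and by vectors $h_1,\dots,h_r\in G$ with pairwise disjoint supports. Writing $h_I=\sum_{i\in I}h_i$, and $\delta_y$ for the unit mass at $y$, the switch and its \emph{base} are
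\[
w=\sum_{I\subseteq[r]}(-1)^{|I|}\delta_{x+h_I},\qquad \bar w=\sum_{I\subseteq[r]}\delta_{x+h_I}.
\]
A function of fewer than $r$ coordinates is invariant under some $h_i$, so $w$ is an error of order $r$. Moreover, $2\bar w-zw$ is an array for every integer $z$ with $|z|\le2$.

\begin{definition}
Let $\cD$ be a distribution on switches of order $r\le t$, which can be listed in time $\poly(M)$, and in which $x\sim\Omega$ is independent of $(h_1,\dots,h_r)$. Its \emph{energy} is the quadratic form $Q(f)=\E_{w\sim\cD}\,w(f)^2$. We call $\cD$ \emph{admissible} if $Q$ is positive definite on $\cH_r$ and
\begin{equation}\label{eq:leverage}
w(f)^2\le\Lambda\,Q(f)\qquad\text{for all $f\in\cH_r$ and all $w$ in the support of $\cD$}.
\end{equation}
We call $\cD$ \emph{elementary} if every $h_i$ is always a standard basis vector.
\end{definition}

The main lemma enlarges an absorber so that it can repair larger errors.

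\begin{lemma}\label{lem:extend}
Let $\cD$ be admissible of order $r$, with energy $Q$, and let $N\ge36L\Lambda$ be an integer. Let $(A,F)$ be an absorber of order $r$. If $\cD$ is elementary, it may instead have order $r+1$. Suppose that $2|F|\le e^L$ and
\[
Q(f)\le\frac1{16LN}\qquad\text{for all }f\in F.
\]
Then there is an absorber $(A^+,F^+)$ of order $r$ with $|F^+|\le N$,
\[
\cost(A^+)\le\cost(A)+2^{t+1}N,
\qquad\text{and}\qquad
Q(g)\le\frac{4\Lambda}{N^2}\quad\text{for all }g\in F^+.
\]
Its construction takes deterministic time $\poly(M,N)$. So does its repair procedure, apart from one call to the repair procedure of $(A,F)$.
\end{lemma}

Tests of smaller energy are easier to pass, so the lemma makes progress once $N$ is a large constant times $L\Lambda$. The idea is to add the bases of $N$ switches that represent $\cD$ well. An error passing the new tests is a real combination of these switches with coefficients in $[-1,1]$. We round the coefficients to integers and hand the remainder to the old absorber. For elementary switches, the rounding can be arranged to leave no error at all in degree $r$. This is what allows the order to change.

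\begin{proof}
\emph{Choosing the switches.}
Fix a $Q$-orthonormal basis of $\cH_r$, and represent a switch $w$ by the vector $v$ of its values on this basis. Then $\E\,vv^{\mathsf T}=I$ and, by \eqref{eq:leverage}, $\|v\|^2\le\Lambda$. Hence $\E(vv^{\mathsf T})^2\preceq\Lambda I$. By \eqref{eq:kappa}, the variable $\bar w(\kappa_u)$ has mean zero, absolute value at most $2^tM$, and second moment at most $4^tM$.

Apply Lemma~\ref{lem:select} to $N$ independent samples from $\cD$. Use the matrices $vv^{\mathsf T}$ with $\tau=N/2$, and the scalars $\bar w(\kappa_u)$ with $\tau=2^tN$, for all $u$ in the support of $\Omega$. The hypotheses hold because $N\ge36L\Lambda$ and the dimensions sum to at most $M+M^2$. We obtain switches $w_1,\dots,w_N$ such that $\cost(\sum_i\bar w_i)\le2^tN$, and such that the bilinear form $\widehat Q(f,g)=\sum_iw_i(f)w_i(g)$ satisfies
\begin{equation}\label{eq:spectral}
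\tfrac12NQ(f)\le\widehat Q(f,f)\le\tfrac32NQ(f)\qquad\text{for all }f\in\cH_r.
\end{equation}
Set $A^+=A+2\sum_i\bar w_i$. This has the required cost.

\emph{Ordering the switches.}
This step is needed only when $\cD$ is elementary. Let $w$ be a switch whose vectors $h_i$ are the basis vectors indexed by a set $T$. Then $w$ vanishes on every $\zeta_{T',a}$ with $|T'|=r$ and $T'\ne T$, while
\[
w(\zeta_{T,a})=\prod_{j\in T}\big(\one[\pi(x_j)\le a_j]-\one[\pi(x_j+1)\le a_j]\big).
\]
Since $|\pi(x_j+1)-\pi(x_j)|\le1$, this is nonzero for at most one $a$, and it then equals $\pm1$. Thus $w$ is nonzero on at most one corner function of degree $r$, which we call its \emph{type}.

Replace some $w_i$ by $-w_i$, keeping the same base, so that every switch that has a type takes the value $+1$ on it. Then reorder the switches so that those of each type are consecutive and those with no type come last. Neither operation changes $\widehat Q$ or $A^+$.

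\emph{The new tests.}
Let $g_i\in\cH_r$ be the unique function with $\widehat Q(g_i,f)=w_i(f)$ for all $f\in\cH_r$. Put $F^+=\{g_1,\dots,g_N\}$. By \eqref{eq:spectral} and \eqref{eq:leverage},
\[
\tfrac12NQ(g_i)\le\widehat Q(g_i,g_i)=w_i(g_i)\le\sqrt{\Lambda Q(g_i)},
\]
so $Q(g_i)\le4\Lambda/N^2$.

\emph{The repair procedure.}
Let $\eta$ be an error of order $r$ for which the numbers $\gamma_i=\eta(g_i)$ lie in $[-1,1]$. Choose $g\in\cH_r$ with $\eta=\widehat Q(g,\cdot)$ on $\cH_r$. Then $w_i(g)=\widehat Q(g_i,g)=\gamma_i$, and therefore
\begin{equation}\label{eq:expand}
\eta=\sum_i\gamma_iw_i
\end{equation}
on $\cH_r$. Both sides vanish on $\cP_{r-1}$, so \eqref{eq:expand} holds on all of $\cP$.

We round the partial sums $\Gamma_i=\gamma_1+\dots+\gamma_i$. Let $Z_i\in\{\lfloor\Gamma_i\rfloor,\lceil\Gamma_i\rceil\}$ be independent with $\E Z_i=\Gamma_i$. Put $Z_0=0$ and $z_i=Z_i-Z_{i-1}$. For every outcome we have $|z_i-\gamma_i|<2$, so the integer $z_i$ satisfies $|z_i|\le2$. With $w_{N+1}=0$, summation by parts gives
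\[
\eta':=\eta-\sum_iz_iw_i=\sum_i(\Gamma_i-Z_i)(w_i-w_{i+1}).
\]

For $f\in F$, put $Y_{if}=(\Gamma_i-Z_i)(w_i(f)-w_{i+1}(f))$. These variables have mean zero. Since $f\in\cH_r$, inequalities \eqref{eq:leverage} and \eqref{eq:spectral} give
\[
|Y_{if}|\le2\sqrt{\Lambda Q(f)}\le\frac1{12L},
\qquad
\sum_i\E Y_{if}^2\le\frac14\sum_i\big(w_i(f)-w_{i+1}(f)\big)^2\le\widehat Q(f,f)\le\frac3{32L}.
\]
Lemma~\ref{lem:select}, with $\tau=1$, finds values of the $Z_i$ for which $|\eta'(f)|\le1$ for all $f\in F$.

As an integer combination of errors of order $r$, the functional $\eta'$ is an error of order $r$. We claim that it has order $r+1$ when $\cD$ is elementary. Let $\zeta$ be a corner function of degree $r$. By \eqref{eq:expand}, the sum of the $\gamma_i$ over the switches of type $\zeta$ equals $\eta(\zeta)$, which is an integer. It follows that $\Gamma_i$ is an integer at the end of every block of switches of one type, and there $Z_i=\Gamma_i$. So the $z_i$ and the $\gamma_i$ have the same sum over each type, and $\eta'(\zeta)=0$. This proves the claim.

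In either case the old repair procedure accepts $\eta'$, and returns an array $A'$ equal to $A-\eta'$ on $\cP$. We return
\[
A'+\sum_i(2\bar w_i-z_iw_i).
\]
This is an array, and it equals $A^+-\eta$ on $\cP$.

\emph{Running time.}
Store functions by their coefficients in the basis of corner functions, and errors by their values on that basis. The $g_i$ solve a rational linear system determined by $\cH_r$ and $w_1,\dots,w_N$ alone. The values of $\eta'$ are integers of absolute value at most $2^{t+1}N$. Thus bit lengths are polynomial, and they do not accumulate when the lemma is applied repeatedly.
\end{proof}

An absorber of order $1$ with sufficiently small tests can be completed to an orthogonal array.

\begin{lemma}\label{lem:complete}
Let $(A,F)$ be an absorber of order $1$ with $2|F|\le e^L$. Let $s$ be a multiple of $n^t$ with $s\ge2\cost(A)$ and $s\ge2LM$. Suppose that $\|f\|^2\le1/(18Ls)$ for all $f\in F$. Then an $[s,m,n,t]$ orthogonal array can be constructed in deterministic time $\poly(M,s)$, with one call to the repair procedure.
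\end{lemma}

\begin{proof}
Put $s'=s-|A|$, so that $s'\ge s/2\ge\cost(A)$. Define
\[
\nu(u)=\Omega(u)\big(1-A(\kappa_u)/s'\big).
\]
Then $0\le\nu\le2\Omega$, and \eqref{eq:reproduce} gives
\begin{equation}\label{eq:tilt}
s'\nu(f)=s'\,\E f-\big(A(f)-|A|\,\E f\big)=s\,\E f-A(f)\qquad\text{for all }f\in\cP.
\end{equation}
Taking $f=1$ shows that $\nu$ is a probability distribution.

Consider $s'$ independent samples from $\nu$. For $f\in F$, equation \eqref{eq:fourier} and Cauchy--Schwarz give $|f(u)|\le\sqrt M\,\|f\|\le1/(6L)$. Also
\[
s'\nu(f^2)\le2s\,\Omega(f^2)=2s\|f\|^2\le1/(9L).
\]
By Lemma~\ref{lem:select} and \eqref{eq:tilt}, we can find an array $U$ of size $s'$ such that the functional
\[
\eta(f)=U(f)+A(f)-s\,\E f
\]
satisfies $|\eta(f)|\le1$ for all $f\in F$.

We have $\eta(1)=0$. The mean of a corner function in $\cP$ is a multiple of $n^{-t}$, and $n^t$ divides $s$, so $\eta$ is an error of order $1$. The repair procedure now returns $A'$ with $(U+A')(f)=s\,\E f$ for all $f\in\cP$. Folding $U+A'$ completes the proof.
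\end{proof}

\section{Construction using switches of increasing range}\label{sec:chain}

We now supply the distributions for Lemma~\ref{lem:extend}. This gives the following bound, from which Theorem~\ref{thm:main} is deduced at the end of the section.

\begin{theorem}\label{thm:log}
There is a universal constant $c$ such that, for every integer $\lambda\ge c\,(22m/t)^t\ln^2(mn)$, an $[s,m,n,t]$ orthogonal array with $s=\lambda n^t$ can be constructed deterministically in time $\poly(sm)$.
\end{theorem}

In a switch of order $r$, we let $h_1,\dots,h_{r-1}$ be basis vectors and enlarge $h_r$ gradually. It starts as a basis vector, grows to an arbitrary shift of one coordinate, and then spreads over all the remaining coordinates. At that point the energy on $\cH_r$ is twice that of the elementary switches of order $r-1$, and the process can start again one order lower.

\paragraph{The distributions.}
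Fix $r\in[t]$ and let $m_r=m-r+1$. Draw $x\sim\Omega$. Independently, draw a uniform set $S\subseteq[m]$ of size $r-1$, and let $h_1,\dots,h_{r-1}$ be the basis vectors $\mathbf e_j$ with $j\in S$. The last vector is drawn, independently of $x$, in one of two ways.
\begin{itemize}
\item $\cS_{r,d}$, for $1\le d\le2n$. Choose $j\in[m]\setminus S$ and $y\in[d]$ uniformly and independently, and let $h_r=y\,\mathbf e_j$.
\item $\cW_{r,b}$, for $1\le b\le m_r$. Arrange $[m]\setminus S$ in a cycle, in increasing order, and let $B$ be an interval of $b$ elements with a uniform starting point. Let $h_r$ agree with a fresh sample from $\Omega$ on $B$, and be zero elsewhere.
\end{itemize}
Each distribution can be listed in time $\poly(M)$, and $\cS_{r,1}$ is elementary.

Every switch satisfies $w(\chi_\alpha)=\chi_\alpha(x)\prod_i(1-\chi_\alpha(h_i))$. Averaging over $x\sim\Omega$ removes the cross terms, so for $f\in\cH_r$ we have
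\begin{equation}\label{eq:diagonal}
Q(f)=\sum_{r\le|\alpha|\le t}q(\alpha)|\hat f(\alpha)|^2,
\qquad\text{where }q(\alpha)=\E|w(\chi_\alpha)|^2.
\end{equation}
To compute $q$, define
\[
\phi_d(a)=\frac1d\sum_{y=1}^d|1-\omega^{ay}|^2\quad(a\in\Z_{2n}),
\qquad
\psi_S(\alpha)=\prod_{j\in S}\phi_1(\alpha_j).
\]
Note that $\phi_d(a)>0$ exactly when $a\ne0$, and that $\phi_{2n}(a)=2\cdot\one[a\ne0]$. The two families have
\[
q^{\cS}_{r,d}(\alpha)=\E_{S,j}\,\psi_S(\alpha)\phi_d(\alpha_j),
\qquad
q^{\cW}_{r,b}(\alpha)=2\,\E_{S,B}\,\psi_S(\alpha)\one[\alpha_B\ne0].
\]
Both are positive for $r\le|\alpha|\le t$, so the energies are positive definite on $\cH_r$.

We will use the estimates
\begin{equation}\label{eq:phi}
|1-\omega^{ay}|^2\le6\phi_d(a)\quad(0\le y\le d),
\qquad
|1-\omega^{ay}|^2\le24\phi_d(a)\quad(0\le y\le2d).
\end{equation}
To prove them, observe that $\theta(y)=|1-\omega^{ay}|$ is even and subadditive, with $\theta(0)=0$. Hence $\theta(y)^2\le2\theta(y')^2+2\theta(|y-y'|)^2$. Average this over $y'\in[d]$. When $0\le y\le d$, the number $|y-y'|$ lies in $\{0,\dots,d\}$ and takes each value at most twice, which gives the first estimate. The second follows by writing $y$ as a sum of two elements of $\{0,\dots,d\}$.

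\begin{claim}\label{clm:compare}
For $r\le|\alpha|\le t$, the following hold whenever the distributions involved are defined.
\begin{enumerate}
\item $q^{\cS}_{r,d'}(\alpha)\le24\,q^{\cS}_{r,d}(\alpha)$ if $d'\le2d$.
\item $q^{\cW}_{r,1}(\alpha)=q^{\cS}_{r,2n}(\alpha)$.
\item $q^{\cW}_{r,b'}(\alpha)\le2\,q^{\cW}_{r,b}(\alpha)$ if $b'\le2b$.
\item $q^{\cS}_{r-1,1}(\alpha)=\frac12\,q^{\cW}_{r,m_r}(\alpha)$ if $r\ge2$.
\item $q^{\cW}_{r,b}(\alpha)\ge(b/t)\,q^{\cW}_{r,1}(\alpha)$.
\end{enumerate}
\end{claim}

\begin{proof}\mbox{}
\begin{enumerate}
\item By \eqref{eq:phi}, $\phi_{d'}\le24\phi_d$.
\item This follows from the formula for $\phi_{2n}$.
\item A uniform interval of length $b'$ is covered by two intervals of length $b$, each uniformly distributed.
\item If $b=m_r$ then $B=[m]\setminus S$, and $\alpha_B\ne0$ because $|\alpha|>|S|$. So both sides equal the mean of $\psi_S(\alpha)$ over all sets $S$ of size $r-1$.
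\item Fix $S$. If $\alpha$ vanishes outside $S$, both contributions are zero. Otherwise the probability that $\alpha_B\ne0$ is at least $b/m_r$ for intervals of length $b$, and at most $t/m_r$ for intervals of length $1$.\qedhere
\end{enumerate}
\end{proof}

\begin{claim}\label{clm:admissible}
All the distributions $\cS_{r,d}$ and $\cW_{r,b}$ are admissible.
\end{claim}

\begin{proof}
All sums over $\alpha$ in this proof range over $r\le|\alpha|\le t$. By \eqref{eq:diagonal} and Cauchy--Schwarz, it suffices to show that
\[
\sum_\alpha\frac{|w(\chi_\alpha)|^2}{q(\alpha)}\le\Lambda
\]
for every $w$ in the support. For $|S|=r-1$ and $j\notin S$, put
\[
\rho_d(S,j)=\sum_\alpha\frac{\psi_S(\alpha)\phi_d(\alpha_j)}{q^{\cS}_{r,d}(\alpha)}.
\]
The denominator is invariant under permutations of the coordinates, so $\rho_d(S,j)$ does not depend on $(S,j)$. Its mean over $(S,j)$ is the number of terms in the sum. Hence $\rho_d(S,j)\le M$.

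For $\cS_{r,d}$, estimate \eqref{eq:phi} gives $|w(\chi_\alpha)|^2\le6\psi_S(\alpha)\phi_d(\alpha_j)$. The sum in question is thus at most $6M\le\Lambda$.

For $\cW_{r,b}$, we have
\[
|w(\chi_\alpha)|^2\le4\psi_S(\alpha)\one[\alpha_B\ne0]\le2\sum_{j\in B}\psi_S(\alpha)\phi_{2n}(\alpha_j).
\]
By parts 2 and 5 of Claim~\ref{clm:compare}, the sum is at most $(2t/b)\sum_{j\in B}\rho_{2n}(S,j)\le2tM\le\Lambda$.
\end{proof}

\paragraph{Assembling the absorber.}
For $r=t,t-1,\dots,1$ in turn, list the distributions
\[
\cS_{r,1},\ \cS_{r,2},\ \cS_{r,4},\ \dots,\ \cS_{r,2n},\quad
\cW_{r,1},\ \cW_{r,2},\ \cW_{r,4},\ \dots,\ \cW_{r,m_r}.
\]
In each family the second parameter doubles until it is capped at its maximum. The full list has length $\ell=O(t\ln(mn))$. Define
\[
N_0=1536L\Lambda,\qquad N_*=2^JN_0,\qquad K=6\cdot2^tN_*,
\]
where $J$ is the least integer with $2^J\ge\max\{\ell,2^t\}$. We have $N_*\le L\,M^{O(1)}$, with an implied constant that does not depend on $c_0$. We may therefore fix $c_0$ so that $2N_*\le e^L$. Every test set below has at most $N_*$ elements, so it meets the cardinality hypothesis of Lemmas~\ref{lem:extend} and~\ref{lem:complete}.

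\begin{proof}[Proof of Theorem~\ref{thm:log}]
Start from the empty absorber of order $t+1$. Apply Lemma~\ref{lem:extend} with $N=N_0$ to each distribution of the list in turn. The order changes only at the distributions $\cS_{r,1}$, which are elementary.

We check the energy hypothesis, which is vacuous at the first step. After a step of order $r$ with energy $Q$, the tests lie in $\cH_r$ and satisfy $Q(f)\le4\Lambda/N_0^2$. By \eqref{eq:diagonal} and parts 1--4 of Claim~\ref{clm:compare}, the next energy $Q'$ satisfies $Q'\le24Q$ on $\cH_r$. So every test has
\[
Q'(f)\le\frac{96\Lambda}{N_0^2}=\frac1{16LN_0},
\]
as required.

The list ends with $\cW_{1,m}$. Apply the lemma to this distribution $J$ more times, with $N=2N_0,4N_0,\dots,N_*$. This is permitted because $4\Lambda/N^2\le1/(32LN)$ for $N\ge N_0$. The result is an absorber $(A,F)$ of order $1$ with
\[
\cost(A)\le2^{t+1}(\ell N_0+2N_*)\le K.
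\]
The energy of $\cW_{1,m}$ on $\cH_1$ is $2\|f\|^2$. Hence every $f\in F$ satisfies $\|f\|^2\le2\Lambda/N_*^2$.

Let $s$ be any multiple of $n^t$ in $[2K,6K]$. Then $s\ge2LM$, and
\[
36L\Lambda s\le1296\cdot2^tL\Lambda N_*\le2^tN_0N_*\le N_*^2.
\]
So $\|f\|^2\le1/(18Ls)$ for all $f\in F$, and Lemma~\ref{lem:complete} produces an $[s,m,n,t]$ orthogonal array. The total time is $\poly(M)$.

Put $\lambda_0=\lceil2K/n^t\rceil$. Since $K\ge n^t$, we have $\lambda_0n^t\le3K$. We have therefore obtained every index in $[\lambda_0,2\lambda_0)$. Stacking copies of the array of index $\lambda_0$ on one of these gives every larger index.

Finally, $L=O(t\ln(mn))$, so $K=O(4^tt^3M\ln^2(mn))$. As $8e<22$,
\[
\lambda_0=O\big(t^3(8em/t)^t\ln^2(mn)\big)=O\big((22m/t)^t\ln^2(mn)\big).
\]
Since $M\le s$, the running time is $\poly(sm)$.
\end{proof}

\paragraph{Large alphabets.}
It remains to remove the dependence of the index on $n$.

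\begin{proof}[Proof of Theorem~\ref{thm:main}]
Factor $n$ into powers of distinct primes. Let $n_1$ be the product of the factors smaller than $m$. Then $n_1$ divides $\operatorname{lcm}(1,\dots,m)$, so $\ln n_1=O(m)$ by Chebyshev's estimate. Consequently
\[
\ln(mn_1)=O\big(t\cdot\min\{\ln(mn),m/t\}\big).
\]
If $c$ is large enough, Theorem~\ref{thm:log} gives an array of index $\lambda$ over $n_1$ symbols. (If $n_1=1$, take $\lambda$ identical rows.) For each remaining factor $q\ge m$, evaluating the polynomials of degree less than $t$ at $m$ points of $\F_q$ gives an array of index $1$ \cite{Bush}. The entrywise product of all these arrays, over all choices of one row from each, has $n$ symbols and index $\lambda$.
\end{proof}

\section{Removing repeated rows}\label{sec:simple}

To separate equal rows, we expand them along different cosets of a linear code. The code comes from the classical Gilbert--Varshamov argument.

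\begin{lemma}\label{lem:gv}
For every prime power $q$ and every $k\ge t$, there is a linear code $C\subseteq\F_q^k$ with $|C|\le(ekq/t)^t$ whose cosets are all orthogonal arrays of strength $t$. It can be found in time polynomial in this bound.
\end{lemma}

\begin{proof}
Let $d$ be least with $q^d>\sum_{i<t}\binom kiq^i$, so that $q^d\le(ekq/t)^t$. Greedily choose $v_1,\dots,v_k\in\F_q^d$, each outside the span of any $t-1$ or fewer earlier vectors. Any $t$ of them are linearly independent. Hence the code $C=\{(u\cdot v_j)_{j\le k}:u\in\F_q^d\}$ is uniform on any $t$ coordinates, and so are its cosets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Write $\mu=m/t$, and let $\lambda$ be the least index allowed by Theorem~\ref{thm:main}, where we may assume $c\ge1$. Since $t\ge2$, we have $\lambda\le(2c\mu^2)^t$. Let $a$ be the least positive integer with
\[
2^a>4c\mu^2(2ea)^2.
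\]
Then $a=O(\ln(2\mu))$, so there is a universal constant $\mu_0$ such that $a\le\mu$ whenever $\mu\ge\mu_0$.

\emph{Case 1: $\mu\ge\mu_0$.}
Put $k=at\le m$, and take $C\subseteq\F_2^k$ from Lemma~\ref{lem:gv}. Then $|C|\le(2ea)^t$ and
\begin{equation}\label{eq:cosets}
2^k/|C|>2^t\lambda|C|.
\end{equation}
Let $\iota$ be the natural bijection from $\F_2^k$ to $\{0,1\}^k\times\{0\}^{m-k}\subseteq\Z_n^m$. Take an orthogonal array of index $\lambda$ over $\Z_n$. Replace each row $x_i$ by the rows $x_i+\iota(C_i)$, where $C_i$ is a coset of $C$ to be chosen.

For every choice of cosets, the result is an orthogonal array of index $\lambda|C|$. Indeed, the projection of $\iota(C_i)$ to any $t$ columns is a multiset that does not depend on the coset. On those columns we are therefore adding an independent vector to a uniform one.

Choose the cosets in order. At step $i$, the rows already placed are contained in an orthogonal array of index $\lambda|C|$, since the remaining choices could be made arbitrarily. The box $x_i+\iota(\F_2^k)$ shows $2^t$ patterns on the first $t$ columns. It thus contains at most $2^t\lambda|C|$ of the rows already placed. Each of these excludes one coset, so by \eqref{eq:cosets} some coset creates no repetition.

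The number of rows is
\[
\lambda n^t|C|\le2(cmn/t)^t\ln^2(mn)(2ea)^t\le\Big(c'\,\frac{mn}{t}\,\ln^2\frac{2mn}{t}\Big)^t
\]
for a universal constant $c'$. This is within the claimed bound. Since $2^k\le(2\mu)^{O(t)}$, the search through the cosets takes polynomial time.

\emph{Case 2: $\mu<\mu_0$.}
Now $\lambda\le c_1^t$ for a universal constant $c_1$. Let $q$ be the largest prime power dividing $n$.

If $m\le(1+\eps)t$, take all $n^m\le n^{(1+\eps)t}$ possible rows. If $q^\eps<e\mu_0c_1$, then $n\le q!$ is bounded in terms of $\eps$, and again we may take all $n^m\le(n^{\mu_0})^t$ rows.

Otherwise, the code $C\subseteq\F_q^m$ of Lemma~\ref{lem:gv} has at least $q^{\eps t}(e\mu_0)^{-t}\ge\lambda$ cosets. Fix distinct cosets $C_1,\dots,C_\lambda$. Take an orthogonal array of index $\lambda$ over $n/q$ symbols, using Theorem~\ref{thm:main}, or using $\lambda$ identical rows if $n=q$. Each of its rows occurs at most $\lambda$ times. Pair the $i$-th copy of each row, entrywise, with every word of $C_i$. The resulting rows are distinct. They form an orthogonal array over $n$ symbols, because every $C_i$ is uniform on any $t$ columns. Their number is $\lambda(n/q)^t|C|\le(e\mu_0c_1n)^t$.
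\end{proof}

\section{Construction using multiplicative characters}\label{sec:char}

Harvey and Sahami \cite{HS} pass from $\F_q$ to $n$ symbols by resampling one exceptional field value and mapping the others evenly onto the alphabet. With Reed--Solomon codes this gives index $q^t$. We use their resampling idea with the exceptional value $0$, and choose the map to be a homomorphism. Many rows then coincide and can be discarded.

\begin{proposition}\label{prop:char}
Let $q\ge m$ be a prime power with $q\equiv1\pmod n$. Then there is an explicit $[s,m,n,t]$ orthogonal array of index $(q^t-1)/(q-1)$. In particular, for fixed $n,t$ and $m\to\infty$, one can take $s=(1+o(1))\,n^tm^{t-1}$.
\end{proposition}

\begin{proof}
Fix distinct $a_1,\dots,a_m\in\F_q$ and a surjective homomorphism $\varphi:\F_q^\times\to\Z_n$ with kernel $H$. To a polynomial $f$ of degree less than $t$, associate a random row as follows. Its $j$-th entry is $\varphi(f(a_j))$ if $f(a_j)\ne0$, and is an independent uniform symbol otherwise.

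For uniform $f$, any $t$ of the values $f(a_j)$ are independent and uniform, so the same holds for any $t$ entries of the row. This is also true conditionally on $f=0$. It is therefore true conditionally on $f\ne0$.

A nonzero $f$ has at most $t-1$ roots, so its random row is described by a list of $n^{t-1}$ equally likely rows. The group $H$ acts freely on the nonzero polynomials by scalar multiplication, and it preserves these lists. Keeping one list for each of the $n(q^t-1)/(q-1)$ orbits gives the required array.

For fixed $n$, the prime number theorem for arithmetic progressions provides a suitable prime $q=(1+o(1))m$.
\end{proof}

For $t=2$, this is a close relative of the classical cyclotomic construction of generalized conference matrices.

\section{Open Questions}

\begin{enumerate}
\item Is the exponent $1$ itself attained? That is, can the factor $\min\{\ln(mn),m/t\}^2$ be removed from Theorem~\ref{thm:main}? One logarithm comes from Lemma~\ref{lem:select}, and the other from the length of the chain.
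\item For general fixed $n$ and $t$, the minimum number of rows lies between $\Omega(m^{\lfloor t/2\rfloor})$ and $O(m^{t-1})$. What is its true order? This is Research Problem 2.33 of \cite{HSS}.
\item Is there a hash family of the size given by Theorem~\ref{thm:main} whose members can be evaluated in time $\poly(t,\log(mn))$ without a table?
\item Can a similar chain of absorbers give algorithmic versions of the theorems of \cite{KLP} on $t$-designs and $t$-wise permutations?
\end{enumerate}

\end{document}
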